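\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{parskip}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathsf{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}^{\infty}}
\newcommand{\MR}{\mathcal{MR}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\End}{\operatorname{End}}

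\title[A characterization of maximal $L_q$-regularity]{A characterization of maximal $L_q$-regularity for nonlocal parabolic equations in Bessel potential spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the coefficients $w$ for which $\partial_tu+w\sL^\sigma u=f$ has maximal $L_q$-regularity in $H^s_p$ on a manifold of bounded geometry, for all $\sigma>0$ and $s\in\R$. A complex scalar $w$ has this property if and only if it is a pointwise multiplier on $H^s_p$ and its real part has a positive lower bound. For matrix coefficients the second condition is replaced by a resolvent estimate in $L_2$. In all cases maximal regularity is equivalent to a bounded $H^\infty$-calculus. As an application, we solve a fractional porous medium equation with a rough density.
\end{abstract}

\maketitle

\section{Introduction}

Fractional powers of elliptic operators are the basic models for diffusion with long-range interactions. If the medium is inhomogeneous, or if the equation is quasilinear, such a power carries a variable factor. The solution theory then depends on how rough this factor is allowed to be, and maximal $L_q$-regularity gives a precise way to pose this question.

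We consider the problem
\begin{equation}\label{eq:main}
\left\{\begin{aligned}
\partial_t u+w\sL^\sigma u&=f &&\text{on}&&\M\times(0,T);\\
u(0)&=u_0 &&\text{on}&&\M.
\end{aligned}\right.
\end{equation}
Here $(\M,g)$ is an $n$-dimensional Riemannian manifold of bounded geometry, for instance a closed manifold or $\R^n$. The unknown is a section of a complexified tensor bundle $V$, and
$$
\sL u=\nabla^*(\fa\nabla u),\qquad \fa\in BC^\infty(\M,\R),\quad \inf\fa>0 .
$$
The exponent $\sigma$ is any positive number. The coefficient $w$ is a function or, more generally, a section of $\End V$. It is only assumed to be locally integrable.

Let $X_1\hookrightarrow X_0$ be a densely embedded Banach couple. We write $\cA\in\cG(X_1,X_0)$ if $\cA\in\cL(X_1,X_0)$ and $-\cA$, with domain $X_1$, generates a strongly continuous analytic semigroup on $X_0$. We write
$$
\cA\in\MR_q(X_1,X_0)
$$
if, in addition, for all $T\in(0,\infty)$, $f\in L_q((0,T),X_0)$ and $u_0\in(X_0,X_1)_{1-1/q,q}$, the problem $\partial_tu+\cA u=f$, $u(0)=u_0$, has a unique solution in $L_q((0,T),X_1)\cap H^1_q((0,T),X_0)$.

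Building on \cite{RS1}, N. Roidos and Y. Shao proved in \cite[Theorem~5.6]{RS2} that $w\sL^\sigma\in\MR_q(H^{s+2\sigma}_p,H^s_p)$ under the following assumptions: $\M$ is closed or Euclidean, $0<\sigma<1$, and $w\in BC^r(\M)$ is real and uniformly positive with $0\le s<r$. On $\R^n$ they also require $w$ to have a limit at infinity. Their proof freezes the coefficient, and therefore depends on its continuity. Pseudodifferential methods such as \cite{DSS} also assume some smoothness. For integro-differential operators on $\R^n$ with general kernels, which may depend on time, H. Dong, P. Jung and D. Kim obtained $L_p$-estimates under H\"older continuity in space \cite{DJK1}. They recently lowered this to a square-Dini condition, which is sharp in their class \cite{DJK2}.

The results closest to ours that need no continuity concern $s=0$. For scalar equations with real $w$ and $\sigma\le1$, the operator $w\sL^\sigma$ is a time change of a symmetric Markov generator, so the theorem of D. Lamberton \cite{Lam} applies. For $\sigma=1$ and a bounded complex function $w$ with $\re w\ge c_0>0$, A. McIntosh and A. Nahmod \cite{MN} proved that $-w\Delta$ has a bounded $H^\infty$-calculus in $L_p(\R^n)$. X. T. Duong and E. M. Ouhabaz \cite{DO} treated such perturbations of other second order operators.

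In this article we give necessary and sufficient conditions. For a complex scalar $w$ and all $\sigma>0$, $s\in\R$ and $p,q\in(1,\infty)$, Theorem~\ref{thm:main} states that
$$
w\sL^\sigma\in\MR_q(H^{s+2\sigma}_p,H^s_p)\iff
\left\{\begin{aligned}
&w\text{ is a pointwise multiplier on }H^s_p,\\
&\text{and }\operatorname{ess\,inf}\re w>0 .
\end{aligned}\right.
$$
For an arbitrary section $w$ of $\End V$ the same equivalence holds, with the second condition replaced by $w\sL^\sigma\in\cG(H^{2\sigma}_2,L_2)$. Every uniformly accretive bounded $w$ satisfies this condition. For normal or uniformly continuous $w$ it reduces to a condition on the eigenvalues, and we show that in general it cannot be read off from the range of $w$. Moreover, generation of an analytic semigroup on a single space $H^s_p$, with domain $H^{s+2\sigma}_p$, already implies a bounded $H^\infty$-calculus. We keep $w$ independent of time. For coefficients that are merely measurable in $(t,x)$, the $L_p$-estimate can fail for every $p\ne2$, even if $n=\sigma=1$ \cite{DL}.

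The coefficient is not frozen in our proof. We factor $\lambda+w\sL^\sigma$, up to lower order terms, through the identity plus an integral operator concentrated at the scale $|\lambda|^{-1/2\sigma}$. We invert this factor by a Wiener type lemma, following the commutator method of J. Sj\"ostrand \cite{Sjo}. The functional calculus then comes from a $T(b)$ argument as in \cite{Sem,MN}, in which the resolvent estimate takes the place of accretivity.

Section~\ref{S2} collects the facts on function spaces, multipliers and sectorial operators that we need. Section~\ref{S3} reduces $\sL^\sigma$ to an invertible operator and shows that the multiplier condition is necessary. Section~\ref{S4} contains the theory in $L_p$. The main theorem is proved in Section~\ref{S5} and applied to a quasilinear equation in Section~\ref{S6}.

\textbf{Notations:} $\cL(X,Y)$ is the space of bounded linear maps from $X$ to $Y$, and $\cL(X)=\cL(X,X)$. Adjoints are taken with respect to the $L_2$ inner product $\langle\cdot,\cdot\rangle$, and $1/p+1/p'=1$. The letter $C$ denotes constants that may change from line to line, and $\simeq$ denotes equivalence up to such constants.

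\section{Preliminaries}\label{S2}

\subsection{Function spaces}

The following conventions hold throughout.
\begin{itemize}
\item $\M$ is connected and without boundary, its injectivity radius is positive, and the curvature tensor and all its covariant derivatives are bounded.
\item $d$ is the geodesic distance, $\B(x,R)$ is a geodesic ball, and $dx$ is the Riemannian measure.
\item $V$ has rank $N$ and carries the metric $(\cdot|\cdot)$ and the connection induced by $g$.
\item $\sigma>0$ and $1<p,q<\infty$.
\end{itemize}
By volume comparison there is $\gamma>0$ such that
\begin{equation}\label{eq:vol}
|\B(x,R)|\le CR^ne^{\gamma R/2}\quad(R>0),\qquad |\B(x,R)|\simeq R^n\quad(R\le1).
\end{equation}
For every small $\rho>0$ there are points $z_j$ such that the balls $\B(z_j,\rho)$ cover $\M$ and the balls $\B(z_j,4\rho)$ have bounded overlap. On the latter we use normal coordinates and orthonormal frames $e_1,\dots,e_N$ of $V$ obtained by radial parallel transport. We choose a partition of unity $\varphi_j\in C_0^\infty(\B(z_j,\rho))$ and cut-offs $\chi_j\in C_0^\infty(\B(z_j,3\rho))$ and $\tilde\chi_j\in C_0^\infty(\B(z_j,4\rho))$, with $\chi_j=1$ on $\B(z_j,2\rho)$ and $\tilde\chi_j=1$ on $\B(z_j,3\rho)$. All these functions take values in $[0,1]$ and have derivatives bounded uniformly in $j$.

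For $s\in\R$, the norm $\|\cdot\|_{s,p}$ of the Bessel potential space $H^s_p=H^s_p(\M,V)$ satisfies
\begin{equation}\label{eq:loc}
\|u\|_{s,p}^p\simeq\sum_j\|\varphi_ju\|^p_{H^s_p(\R^n,\C^N)}\simeq\sum_j\|\chi_ju\|^p_{H^s_p(\R^n,\C^N)} .
\end{equation}
These are UMD spaces and form a complex interpolation scale. Test sections are dense in them, $(H^s_p)'=H^{-s}_{p'}$, and the usual Sobolev embeddings hold; see \cite{Ama13,GS} and \cite[Chapter~7]{Tri}. We denote by $BUC$ the closure of $BC^\infty$ in $L_\infty$.

A section $w\in L_{1,loc}(\M,\End V)$ is a \emph{pointwise multiplier on $H^s_p$}, written $w\in\cM^s_p$, if $\|wu\|_{s,p}\le C\|u\|_{s,p}$ for all test sections $u$. By duality, $w\in\cM^s_p$ if and only if $w^*\in\cM^{-s}_{p'}$. The scalar Euclidean theory of multipliers is developed in \cite{Str,MS}. We include a proof of the properties that we use.

\begin{prop}\label{prop:mult}
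Let $s\ge0$ and $w\in\cM^s_p$.\\
{\em (i)} We have $w\in L_\infty$, and $w\in\cM^t_p$ for $0\le t\le s$.\\
{\em (ii)} If $\|u\|_{s,p}\le C(\|wu\|_{s,p}+\|u\|_{s-2\sigma,p})$ for all test sections $u$, then $w$ is invertible almost everywhere and $w^{-1}\in L_\infty$.\\
{\em (iii)} If $w^{-1}\in L_\infty$, then $w^{-1}\in\cM^s_p$.
\end{prop}

\begin{proof}
Let $t\in\R$. As $\tau\to\infty$, the symbols $\tau^{-t}(1+|\xi+(\tau,0,\dots,0)|^2)^{t/2}$ tend to $1$, locally uniformly with all derivatives. By Peetre's inequality each derivative is $O((1+|\xi|)^{|t|})$, uniformly in $\tau\ge1$. Hence, for Schwartz functions $f$,
\begin{equation}\label{eq:osc}
\lim_{\tau\to\infty}\tau^{-t}\|e^{i\tau x_1}f\|_{H^t_p(\R^n)}=\|f\|_p .
\end{equation}
For $t\ge0$, interpolation between integer orders gives $\|e^{i\tau x_1}f\|_{t,p}\le C\tau^t\|f\|_{t,p}$, so \eqref{eq:osc} extends to all $f\in H^t_p(\R^n)$.

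Now take $u=e^{i\tau x_1}\varphi$, where $\varphi$ is a test section supported in some $\B(z_j,\rho)$. Since $w\varphi\in H^s_p$, we obtain $\|w\varphi\|_p\le C\|\varphi\|_p$ in case (i) and $\|\varphi\|_p\le C\|w\varphi\|_p$ in case (ii), uniformly in $j$. Lebesgue's differentiation theorem gives the two pointwise bounds. The rest of (i) follows by interpolation.

(iii) In a chart, the entries of $\tilde\chi_jw$ and their conjugates are scalar multipliers on $H^s_p(\R^n)$. By \eqref{eq:loc} and Cramer's rule, it suffices to invert $\beta=\chi_j|\det w|^2+1-\chi_j$, with bounds independent of $j$. So let $\beta\ge c_0>0$ be a multiplier on $H^s_p(\R^n)$. The case $s=0$ is trivial. For $0<s<1$ we have $\|u\|_{s,p}\simeq\|u\|_p+\|D_su\|_p$ by \cite{Str}, where
$$
D_su(x)=\Big(\int_0^\infty\Big(\int_{|y|<1}|u(x+ry)-u(x)|\,dy\Big)^2\frac{dr}{r^{1+2s}}\Big)^{1/2}.
$$
The claim follows from the pointwise inequalities
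$$
|u|D_s\beta\le D_s(\beta u)+\|\beta\|_\infty D_su,\qquad D_s(u/\beta)\le c_0^{-1}D_su+c_0^{-2}|u|D_s\beta .
$$
For $s\ge1$, the map $u\mapsto u\nabla\beta=\nabla(\beta u)-\beta\nabla u$ is bounded from $H^s_p$ to $H^{s-1}_p$. Since $\nabla(u/\beta)=\beta^{-1}\nabla u-\beta^{-2}u\nabla\beta$, the claim for $s$ follows from the claim for $s-1$.
\end{proof}

\subsection{Functional analytic tools}

Let $\Sigma_\theta=\{\lambda\in\C:|\arg\lambda|\le\theta\}\cup\{0\}$. An operator $\cA\in\cL(X_1,X_0)$ belongs to $\cG(X_1,X_0)$ if and only if there are $\theta\in(\pi/2,\pi)$ and $\lambda_0>0$ such that the inverses $(\lambda+\cA)^{-1}\in\cL(X_0,X_1)$ exist and are uniformly bounded for
\begin{equation}\label{eq:region}
\lambda\in\Sigma_\theta,\qquad|\lambda|\ge\lambda_0 .
\end{equation}
In that case $\lambda(\lambda+\cA)^{-1}$ is also uniformly bounded in $\cL(X_0)$; cf. \cite[Chapter~I]{Ama95}.

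\begin{definition}[Bounded $H^\infty$-calculus]
Let $\cA\in\cL(X_1,X_0)$. We write $\cA\in\cH(X_1,X_0)$ if there are $c>0$ and $\pi/2<\phi<\theta<\pi$ with the following properties. First, $\lambda+c+\cA:X_1\to X_0$ is invertible and $(1+|\lambda|)\|(\lambda+c+\cA)^{-1}\|_{\cL(X_0)}\le C$ for $\lambda\in\Sigma_\theta$. Second, the Dunford integral over $\partial\Sigma_\theta$,
$$
f(c+\cA)=\frac1{2\pi i}\int_{\partial\Sigma_\theta}f(-\lambda)(\lambda+c+\cA)^{-1}d\lambda,
$$
satisfies $\|f(c+\cA)\|_{\cL(X_0)}\le C\|f\|_\infty$ for all bounded holomorphic $f$ on $\{|\arg z|<\pi-\phi\}$ that decay like a power at $0$ and at $\infty$.
\end{definition}

This property is preserved by similarity and, in reflexive spaces, by taking adjoints. The next theorem combines \cite{DV} with standard perturbation results, see \cite[Chapter~I]{Ama95} and \cite[Section~13]{KW}.

\begin{theorem}\label{thm:abstract}
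If $X_0$ is UMD, then $\cH(X_1,X_0)\subset\MR_q(X_1,X_0)$. The classes $\cG(X_1,X_0)$ and $\cH(X_1,X_0)$ are stable under adding operators in $\cL([X_0,X_1]_\vartheta,X_0)$, $0<\vartheta<1$.
\end{theorem}

We use the maximal operator
$$
\fM u(x)=\sup_{R\le1}R^{-n}\int_{\B(x,R)}|u|\,dy+\int_\M e^{-\gamma d(x,y)}|u(y)|\,dy .
$$
It is bounded on $L_p(\M)$ and satisfies the Fefferman--Stein inequality in $L_p(\M,L_2(dt/t))$. For the first term this follows in charts from the Euclidean result \cite[Chapter~II]{Ste93}. The second term is a positive operator which is bounded by \eqref{eq:vol} and Schur's test.

A family $F_r$, $r>0$, of matrix functions on $\R^n$ is called \emph{Carleson} if $\int_0^R\int_{|x-z|<R}|F_r(x)|^2\,dx\,dr/r\le CR^n$ for all $z$ and $R$. Let $\Phi_r$ be convolution with a standard mollifier at scale $r$, and let $I$ be the identity matrix.

\begin{theorem}[{\rm Christ and Journ\'e \cite{CJ}, Semmes \cite{Sem}}]\label{thm:T1}
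Let $\eps\in(0,1)$. Let $\Theta_r$, $r>0$, be integral operators on $\R^n$ with matrix kernels satisfying
$$
|\Theta_r(x,y)|\le Cr^{-n}(1+|x-y|/r)^{-n-\eps},\qquad \|\Theta_r(\cdot,\cdot)\|_{\dot C^{\eps/2}(\R^{2n})}\le Cr^{-n-\eps/2},
$$
where $\|\cdot\|_{\dot C^{\eps/2}}$ is the H\"older seminorm.\\
{\em (i)} For every matrix function $\beta\in L_\infty$, the family $\Theta_r\beta-(\Theta_rI)\Phi_r\beta$ is Carleson.\\
{\em (ii)} If $\Theta_rI$ is Carleson, then $\|(\int_0^\infty|\Theta_rv|^2dr/r)^{1/2}\|_p\le C\|v\|_p$ for $1<p<\infty$.\\
The constants depend only on those in the hypotheses and on $p$.
\end{theorem}

A geometric mean of the two kernel bounds gives the usual form of the hypotheses. The cited statements concern $p=2$. The other exponents follow from vector-valued Calder\'on--Zygmund theory \cite[Chapter~I]{Ste93}, since the kernels are H\"older continuous in both variables.

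\section{The fractional powers of $\sL$}\label{S3}

The semigroup $e^{-t\sL}$ is dominated pointwise by its scalar counterpart \cite{HSU}. It is therefore contractive on every $L_p$, and by \cite{Sal} and \eqref{eq:vol} its kernel is bounded by $Ct^{-n/2}\exp(Ct-d(x,y)^2/Ct)$. We fix $\kappa\ge1$ so large that $\Lambda=\kappa+\sL$ satisfies
\begin{equation}\label{eq:heat}
|e^{-t\Lambda}(x,y)|\le Ct^{-n/2}e^{-d(x,y)^2/Ct}\,e^{-4\gamma d(x,y)},\qquad t>0 .
\end{equation}
On the orthonormal frame bundle, sections of $V$ become equivariant $\C^N$-valued functions, and $e^{-t\sL}$ acts on each component as a symmetric Markov semigroup. Hence $\Lambda$ has bounded imaginary powers on $L_p$ by \cite{Cow}. By uniform elliptic regularity \cite{Ama17}, the domain of $\Lambda^l$ in $L_p$ is $H^{2l}_p$ for every positive integer $l$. Interpolation and duality show that
$$
\Lambda^\alpha:H^{s+2\alpha}_p\to H^s_p\quad\text{is an isomorphism for all }\alpha,s\in\R .
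$$
The same holds if $\kappa$ is increased. For closed and Euclidean manifolds, compare \cite[Sections~3 and~4]{RS2}.

Write $(1-z)^\sigma=1+\sum_{j\ge1}\omega_jz^j$, so that $|\omega_j|\le Cj^{-1-\sigma}$. The operator $\kappa\Lambda^{-1}$ is a contraction for the norm $\|\Lambda^{s/2}\cdot\|_p$. Hence, for all $s\in\R$,
\begin{equation}\label{eq:Q}
\sL^\sigma=(1+Q)B,\qquad B:=\Lambda^\sigma,\qquad Q:=\sum_{j\ge1}\omega_j(\kappa\Lambda^{-1})^j\in\cL(H^s_p,H^{s+2}_p).
\end{equation}
For $w\in L_{1,loc}$, the expression $w\sL^\sigma u$ is defined pointwise when $u\in\mathcal D_p:=\bigcap_sH^s_p$. We write $w\sL^\sigma\in\cL(H^{s+2\sigma}_p,H^s_p)$ if it extends by continuity to such an operator.

\begin{lem}\label{lem:bounded}
We have $w\sL^\sigma\in\cL(H^{s+2\sigma}_p,H^s_p)$ if and only if $w\in\cM^s_p$.
\end{lem}

\begin{proof}
Sufficiency follows from \eqref{eq:Q}. Conversely, suppose that $\|w(1+Q)v\|_{s,p}\le C\|v\|_{s,p}$ for $v\in\mathcal D_p$. Since $Q$ maps $L_p$ into $L_{\tilde p}$ for some $\tilde p>p$, we can choose $\rho$ so small that $Z_j=\chi_jQ\chi_j$ has norm at most $1/2$ on $L_p$ for all $j$. Each factor $Z_j$ gains two derivatives, so the identity
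\begin{equation}\label{eq:neumann}
(1+Z)^{-1}=\sum_{i<2l}(-Z)^i+Z^l(1+Z)^{-1}Z^l
\end{equation}
shows that $(1+Z_j)^{-1}$ is bounded on each $H^t_p$, uniformly in $j$. For a test section $u$ put $h_j=(1+Z_j)^{-1}\chi_ju\in\mathcal D_p$. Then $\varphi_ju=\varphi_j(1+Q)\chi_jh_j$, and so
$$
\|\varphi_jwu\|_{s,p}\le C\|\chi_jh_j\|_{s,p}\le C\|\chi_ju\|_{s,p}.
$$
Summing the $p$-th powers and using \eqref{eq:loc} completes the proof.
\end{proof}

From now on $\cG(s,p)$ and $\cH(s,p)$ denote the classes $\cG$ and $\cH$ for the couple $(H^{s+2\sigma}_p,H^s_p)$.

\begin{lem}\label{lem:reduce}
Let $s\in\R$, $w\in\cM^s_p$ and $W_\lambda=w+\lambda B^{-1}$.\\
{\em (i)} $w\sL^\sigma\in\cG(s,p)$ if and only if $wB\in\cG(s,p)$, and likewise for $\cH(s,p)$.\\
{\em (ii)} $wB\in\cG(s,p)$ if and only if $W_\lambda^{-1}$ exists and is uniformly bounded on $H^s_p$ in some region \eqref{eq:region}. This holds if and only if $w^*B\in\cG(-s,p')$.\\
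{\em (iii)} If $s\ge0$ and $wB\in\cG(s,p)$, then $w^{-1}\in\cM^s_p$.
\end{lem}

\begin{proof}
The difference $w\sL^\sigma-wB=wQB$ maps $H^{s+2\sigma-2}_p$ to $H^s_p$, so (i) follows from Theorem~\ref{thm:abstract}. For (ii), note that $\lambda+wB=W_\lambda B$ and $W_\lambda^*=w^*+\bar\lambda B^{-1}$. For (iii), the inequality $\|u\|_{s,p}\le C\|W_{\lambda_0}u\|_{s,p}$ allows us to apply Proposition~\ref{prop:mult}.
\end{proof}

The following commutator estimate is a variant of \cite[Lemma~5.2]{RS2}.

\begin{lem}\label{lem:comm}
If $\Psi\in BC^\infty(\M,\End V)$, then $[\Psi,B]\in\cL(H^{2\sigma-1/2}_2,L_2)$.
\end{lem}

\begin{proof}
The operator $[\Psi,\Lambda]$ has order one, because $\Lambda$ has a scalar principal symbol. For $0<\alpha<1$, Balakrishnan's formula gives
$$
[\Psi,\Lambda^\alpha]=\frac{\sin\pi\alpha}{\pi}\int_0^\infty\tau^\alpha(\tau+\Lambda)^{-1}[\Psi,\Lambda](\tau+\Lambda)^{-1}d\tau .
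$$
By the spectral theorem, the integrand has norm at most $C\tau^\alpha(1+\tau)^{-1-\min\{1,\alpha+1/4\}}$ from $H^{t+2\alpha-1/2}_2$ to $H^t_2$, for each $t\in\R$. This is integrable. Now write $B=(\Lambda^{\sigma/l})^l$ with an integer $l>\sigma$ and use the Leibniz rule for commutators.
\end{proof}

\section{Resolvent kernels and functional calculus in $L_p$}\label{S4}

Fix an irrational number $\eps$ with $0<\eps<\min\{1,2\sigma\}$, and an integer $\ell>n/\eps$. For $r\in(0,1]$, $\alpha\in(0,n]$ and $\nu\ge0$, put
$$
k_r^{\alpha,\nu}(x,y)=r^{-n}\big(1+(d/r)^{\alpha-n}\big)(1+d/r)^{-n-\eps}e^{-\nu d},\qquad d=d(x,y).
$$
Thus $k_r^{\eps,\nu}\simeq d^{-n}\min\{d/r,r/d\}^\eps e^{-\nu d}$, while $k^{n,\nu}_r\le2r^{-n}$. We write $K\prec k_r^{\alpha,\nu}$ if $K$ is an integral operator whose kernel is bounded by $Ck_r^{\alpha,\nu}$, with $C$ independent of $r$ and of the spectral parameter.

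\begin{lem}\label{lem:kernel}
{\em (i)} If $K\prec k_r^{\alpha,\gamma}$, then $|Ku|\le C\fM u$, and $K$ is uniformly bounded on $L_p$ for $1\le p\le\infty$.\\
{\em (ii)} If $\alpha+\beta\neq n$, then
$$
\int_\M k_r^{\alpha,\nu+\gamma}(x,z)k_r^{\beta,\nu}(z,y)\,dz\le Ck_r^{\min\{\alpha+\beta,n\},\nu}(x,y).
$$
\end{lem}

\begin{proof}
Part (i) follows from \eqref{eq:vol} by summing over dyadic annuli. In (ii), the triangle inequality reduces us to $\nu=0$. Let $d=d(x,y)\ge r$. Where $d(z,y)\ge d/2$, the second factor is at most $Ck_r^{n,0}(x,y)$, and the first has bounded integral. Elsewhere $d(x,z)\ge d/2\ge d(z,y)$, so the integrand is at most $Ck_r^{n,0}(x,y)k_r^{\beta,\gamma}(z,y)$, which we integrate in $z$. Let now $d<r$. The complement of $\B(x,2r)$ contributes at most $Cr^{-n}$. On $\B(x,2r)$ the usual estimate for the composition of Riesz kernels applies.
\end{proof}

For $r\in(0,1]$ let
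$$
Y_r=(1+r^2\Lambda)^{-1},\qquad G_r=Y_r^\sigma,\qquad Q_r=\sum_{j\ge1}\omega_jY_r^j .
$$
Then $Y_r$ is a contraction on $L_p$, and $G_r$ is an isomorphism from $L_p$ onto $H^{2\sigma}_p$. As in the classical comparison of Riesz and Bessel potentials \cite[Section~V.3]{Ste70}, we have
\begin{equation}\label{eq:BG}
r^{2\sigma}BG_r=(1-Y_r)^\sigma=1+Q_r .
\end{equation}

\begin{lem}\label{lem:G}
We have $G_r,Q_r\prec k_r^{\eps,4\gamma}$ and $\|G_r^{-1}u\|_p\le C(\|u\|_p+r^{2\sigma}\|Bu\|_p)$.
\end{lem}

\begin{proof}
Both operators have the form $\int_0^\infty h(\tau)e^{-\tau r^2\Lambda}d\tau$, with
$$
h(\tau)=\frac{\tau^{\sigma-1}e^{-\tau}}{\Gamma(\sigma)}\qquad\text{and}\qquad h(\tau)=e^{-\tau}\sum_{j\ge0}\omega_{j+1}\frac{\tau^j}{j!},
$$
respectively. In both cases $\tau|h(\tau)|\le C\min\{\tau,1/\tau\}^{\eps/2}$. In the second case this follows from $|\omega_j|\le Cj^{-1-\eps/2}$, Jensen's inequality and
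$$
e^{-\tau}\sum_{j\ge0}\frac{\tau^j}{j!\,(j+1)^2}\le C(1+\tau)^{-2}.
$$
Insert \eqref{eq:heat} and substitute $\tau=(d/r)^2t$. The kernels are then bounded by
$$
Cd^{-n}\min\{d/r,r/d\}^\eps e^{-4\gamma d}\int_0^\infty t^{-n/2}e^{-1/Ct}\max\{t,1/t\}^{\eps/2}\,\frac{dt}t ,
$$
and the integral is finite because $\eps<n$.

For the last assertion take an integer $l>\sigma$ and polynomials with $z^lP_1(z)+(1-z)^lP_2(z)=1$. Then
$$
G_r^{-1}=Y_r^{l-\sigma}P_1(Y_r)+(1-Y_r)^{l-\sigma}P_2(Y_r)\,r^{2\sigma}B .
$$
Here $Y_r^{l-\sigma}$ is a contraction, and $(1-Y_r)^{l-\sigma}$ is uniformly bounded by the binomial series.
\end{proof}

\begin{lem}[Wiener type lemma]\label{lem:wiener}
Let $1<p_0<\infty$. Suppose that $K\prec k_r^{\eps,4\gamma}$ and $\|(1+K)^{-1}\|_{\cL(L_{p_0})}\le C$. There is $r_0>0$, depending only on the constants in these assumptions, such that
$$
(1+K)^{-1}-1\prec k_r^{\eps,2\gamma}\qquad\text{if }r\le r_0 .
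$$
\end{lem}

\begin{proof}
By Lemma~\ref{lem:kernel} and induction, $K^j\prec k_r^{\min\{j\eps,n\},3\gamma}$ for $1\le j\le2\ell$. In view of \eqref{eq:neumann}, it remains to estimate the kernel of $K^\ell(1+K)^{-1}K^\ell$. Fix $y\in\M$, let $f$ be a column of $K^\ell(\cdot,y)$, and put $u=(1+K)^{-1}f$. We have $|f|\le Ck_r^{n,3\gamma}(\cdot,y)$, and we claim that $|K^\ell u|\le Ck_r^{n,2\gamma}(\cdot,y)$.

Let $\delta\in(0,1)$, to be chosen below, and suppose that $R:=r/\delta\le1/5$. The function
$$
U(z)=R^{-n/p_0}\|u\|_{L_{p_0}(\B(z,R))}
$$
is bounded. The kernel $k_R^{n,\nu}$ changes by at most a constant factor when one of its arguments moves a distance at most $5R$. Averaging over balls of radius $R$ and H\"older's inequality therefore give
\begin{equation}\label{eq:avg1}
\int_\M k_R^{n,\nu}(z,x)|u(x)|\,dx\le C\int_\M k_R^{n,\nu}(z,x)U(x)\,dx .
\end{equation}
Let $\mathsf K$ be the scalar operator with kernel $k_R^{n,4\gamma}$. Cover $\B(z,4R)$ by a bounded number of balls of radius $R/2$ with centres in $\B(z,4R)$. Each of them is contained in $\B(x,R)$ for each of its points $x$. Hence
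\begin{equation}\label{eq:avg2}
R^{-n/p_0}\|u\|_{L_{p_0}(\B(z,4R))}\le C\,\mathsf KU(z).
\end{equation}

Let $\varphi$ be a cut-off with Lipschitz constant $1/R$, equal to $1$ on $\B(z,R)$ and to $0$ outside $\B(z,2R)$. Since $(1+K)\varphi u=\varphi f+[K,\varphi]u$, we have
$$
\|\varphi u\|_{p_0}\le C\|\varphi f\|_{p_0}+C\|[K,\varphi]u\|_{p_0}.
$$
We split $u$ into its parts inside and outside $\B(z,4R)$. For the first part we use Schur's test. The kernel of $[K,\varphi]$ is bounded by $Ck_r^{\eps,4\gamma}\min\{1,d/R\}$, and the integral of this function in either variable is at most $C\delta^\eps$, because $\eps<1$. For the second part, if $x'\notin\B(z,4R)$, the kernel at $(x,x')$ vanishes unless $x\in\B(z,2R)$, and there it is at most $C\delta^\eps k_R^{n,4\gamma}(z,x')$. With \eqref{eq:avg1} and \eqref{eq:avg2} we obtain
\begin{equation}\label{eq:U}
U\le C\delta^{-n}k_R^{n,3\gamma}(\cdot,y)+C_1\delta^\eps\,\mathsf KU .
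\end{equation}
By Lemma~\ref{lem:kernel}, there is $C_2$ such that $\mathsf K1\le C_2$ and $\mathsf Kk_R^{n,3\gamma}(\cdot,y)\le C_2k_R^{n,3\gamma}(\cdot,y)$. The constants $C_1$ and $C_2$ do not depend on $\delta$. Fix $\delta$ with $C_1C_2\delta^\eps\le1/2$, and put $r_0=\delta/5$. Since $U$ is bounded, iteration of \eqref{eq:U} gives $U\le Ck_R^{n,3\gamma}(\cdot,y)$. Now $R\simeq r$, and the claim follows from \eqref{eq:avg1} and Lemma~\ref{lem:kernel}~(ii).
\end{proof}

\begin{prop}\label{prop:resolvent}
Let $w\in L_\infty$ and suppose that $wB\in\cG(0,p_0)$ for some $p_0\in(1,\infty)$. Then $wB\in\cG(0,p)$ for all $p\in(1,\infty)$. In some region \eqref{eq:region}, which does not depend on $p$, we have
\begin{equation}\label{eq:reskernel}
\lambda(\lambda+wB)^{-1}\prec k_r^{\eps,2\gamma},\qquad r=|\lambda|^{-1/2\sigma}.
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:reduce}~(iii), $b=w^{-1}$ is bounded. Write $\lambda=\zeta r^{-2\sigma}$ with $|\zeta|=1$. By \eqref{eq:BG},
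$$
(\lambda+wB)\,r^{2\sigma}G_r=w(1+K),\qquad K=Q_r+\zeta bG_r .
$$
Lemma~\ref{lem:G} shows that $K\prec k_r^{\eps,4\gamma}$. It also shows that
$$
(1+K)^{-1}=r^{-2\sigma}G_r^{-1}(\lambda+wB)^{-1}w
$$
is uniformly bounded on $L_{p_0}$ in a region \eqref{eq:region}. After increasing $\lambda_0$, Lemma~\ref{lem:wiener} applies. In particular, $1+K$ is invertible on every $L_p$, with uniform bounds. Hence $\lambda+wB:H^{2\sigma}_p\to L_p$ is an isomorphism, and
$$
\lambda(\lambda+wB)^{-1}=\zeta G_r(1+K)^{-1}b .
$$
Both assertions now follow from Lemma~\ref{lem:kernel}.
\end{proof}

\begin{prop}\label{prop:calculus}
Under the assumptions of Proposition~\ref{prop:resolvent}, $wB\in\cH(0,p)$ for all $p\in(1,\infty)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:reduce}~(ii), Proposition~\ref{prop:resolvent} applies to $w^*$ as well. Put $A=c+wB$, where $c$ is so large that $c+\Sigma_\theta$ lies in the region where \eqref{eq:reskernel} holds for $w$ and $w^*$. Then
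\begin{equation}\label{eq:dom}
|(\lambda+A)^{-1}u|\le C(1+|\lambda|)^{-1}\fM u,\qquad\lambda\in\Sigma_\theta .
\end{equation}
Let $\psi(z)=(1+z)^{-\ell-1}-(1+z)^{-\ell-2}$. In Steps 1--3 we prove that
\begin{equation}\label{eq:square}
\Big\|\Big(\int_0^\infty|\psi(tA)u|^2\frac{dt}t\Big)^{1/2}\Big\|_p\le C\|u\|_p .
\end{equation}
By \eqref{eq:dom}, $|(1+tA)^{-1}u|\le Ct^{-1}\fM u$ for $t\ge1$, which takes care of that range. For $r\in(0,1]$ put
$$
P_r=(1+r^{2\sigma}A)^{-1},\qquad T_r=P_r^{\ell+1}w,\qquad S_r=(P_r^{\ell+1}-P_r^{\ell+2})w .
$$
Since $\psi(r^{2\sigma}A)=S_rb$ with $b=w^{-1}\in L_\infty$, it suffices to bound $(\int_0^1|S_rv|^2dr/r)^{1/2}$ in $L_p$.

Step 1: Kernel estimates

We have $P_r\prec k_r^{\eps,2\gamma}$, and hence $P_r^j\prec k_r^{n,\gamma}$ for $\ell\le j\le\ell+2$. Let $p_1=2n/\eps$. The columns of $(P_r^jw)(\cdot,y)$ have $L_{p_1}$-norm at most $Cr^{-n+\eps/2}$. By interpolation, $P_r$ maps $L_{p_1}$ to $H^\eps_{p_1}\hookrightarrow BC^{\eps/2}$ with norm at most $Cr^{-\eps}$. Hence, in the local frames, the kernels of $T_r$ and $S_r$ have $BC^{\eps/2}$-norm at most $Cr^{-n-\eps/2}$ in the variable $x$. Since
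$$
P_rw=\big((1+cr^{2\sigma})b+r^{2\sigma}B\big)^{-1},
$$
the adjoint of $P_r^jw=(P_rw\,b)^{j-1}P_rw$ is the same operator built from $w^*$. So the same bound holds in the variable $y$.

Step 2: Localization

Write
$$
S_rv=\sum_j\chi_jS_r\tilde\chi_j\varphi_jv+\sum_j(1-\chi_j)S_r\varphi_jv .
$$
The second sum involves only pairs with $d(x,y)\ge\rho$, so it is at most $Cr^\eps\fM v$. By bounded overlap, it remains to estimate the terms of the first sum uniformly in $j$. We drop this index and regard
$$
\Theta_r=\chi S_r\tilde\chi,\qquad\Theta_r'=\tilde\chi T_r\tilde\chi
$$
as operators on $\C^N$-valued functions on $\R^n$, set equal to zero for $r>1$. By Step 1, both families satisfy the hypotheses of Theorem~\ref{thm:T1}. It suffices to prove that $\Theta_rI$ is Carleson.

Step 3: The Carleson estimate

Let $\beta$ be the matrix of $b$ in the local frame, extended by zero. The sections $A(\tilde\chi e_i)$ are uniformly bounded by Sobolev embedding, and $P_r$ is uniformly bounded on $L_\infty$. Therefore
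$$
P_r(\tilde\chi e_i)=\tilde\chi e_i-r^{2\sigma}P_rA(\tilde\chi e_i)=\tilde\chi e_i+O(r^{2\sigma})\quad\text{in }L_\infty .
$$
Since $wb=I$, it follows that $\Theta_r\beta=O(r^{2\sigma})$ and $\Theta_r'\beta=I+O(r^{2\sigma})$ on $\operatorname{supp}\chi$. By Theorem~\ref{thm:T1}~(i), there are Carleson families $E_r$ and $E_r'$ such that
$$
(\Theta_rI)\Phi_r\beta=E_r,\qquad(\Theta'_rI)\Phi_r\beta=I+E_r'\qquad\text{on }\operatorname{supp}\chi,\quad r\le1 .
$$
The matrices $\Theta_rI$ and $\Theta_r'I$ are uniformly bounded. At a point where $|E'_r|\le1/2$, the second identity shows that the square matrix $\Phi_r\beta$ is invertible with a uniformly bounded inverse. The first identity then gives $|\Theta_rI|\le C|E_r|$. At the other points, $|\Theta_rI|\le C\le2C|E_r'|$. Since $\Theta_rI$ vanishes outside $\operatorname{supp}\chi$, it is Carleson. This proves \eqref{eq:square}.

Step 4: Conclusion

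We have $A^*=b^*(c+w^*B)w^*$, so \eqref{eq:square} also holds for $A^*$ in $L_{p'}$. We finish as in \cite{CDMY}. Fix $\phi\in(\pi/2,\theta)$ and let $f$ be as in the definition of $\cH$. By \eqref{eq:dom} and the Dunford integral,
$$
|f(A)\psi(tA)h|\le C\|f\|_\infty\fM h,\qquad t>0 .
$$
The integral $\int_0^\infty\psi(tz)^3dt/t$ is a positive constant on the sector, so
$$
|\langle f(A)u,v\rangle|\le C\|f\|_\infty\int_\M\int_0^\infty\fM(\psi(tA)u)\,|\psi(tA^*)v|\,\frac{dt}t\,dx .
$$
By the Cauchy--Schwarz, H\"older and Fefferman--Stein inequalities and \eqref{eq:square}, the right-hand side is at most $C\|f\|_\infty\|u\|_p\|v\|_{p'}$.
\end{proof}

\section{$L_q$-Maximal regularity}\label{S5}

We call $w\in L_\infty(\M,\End V)$ \emph{parabolic} if $w\sL^\sigma\in\cG(H^{2\sigma}_2,L_2)$, or equivalently $wB\in\cG(0,2)$. This condition does not involve $s$, $p$ or $q$. By Lemma~\ref{lem:reduce}, if $w$ is parabolic, then so is $w^*$, and $w^{-1}\in L_\infty$. We first compare parabolicity with the pointwise condition
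\begin{equation}\label{eq:spec}
\re z\ge c_0>0\quad\text{for all eigenvalues $z$ of $w(x)$ and almost all }x\in\M .
\end{equation}

\begin{prop}\label{prop:criteria}
Let $w\in L_\infty(\M,\End V)$.\\
{\em (i)} If $w$ is parabolic, then \eqref{eq:spec} holds for some $c_0$.\\
{\em (ii)} Suppose that there are a Hermitian, uniformly positive $\Xi\in BUC(\M,\End V)$ and $c_0>0$ such that $\re(\Xi(x)w(x)v|v)\ge c_0|v|^2$ for almost all $x$ and all $v\in V_x$. Then $w$ is parabolic.\\
{\em (iii)} If $w(x)$ is normal almost everywhere, or if $w\in BUC$, then \eqref{eq:spec} implies that $w$ is parabolic.
\end{prop}

\begin{proof}
(i) Near any point, the distance from a nearby point in the metric $g/\fa$ is a smooth solution $\eta$ of $\fa|\nabla\eta|^2=1$. Let $\varphi$ be a test section supported there, and put $u_\tau=e^{i\tau\eta}\varphi$. For an integer $l\ge\sigma$, the spectral theorem and a direct computation give
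$$
\|(\tau^{-2\sigma}B-1)u_\tau\|_2\le C\|(1+\tau^{-2}\Lambda)^l(\tau^{-2}\Lambda-1)u_\tau\|_2=O(1/\tau).
$$
Insert $u=u_\tau$ and $\lambda=\zeta\tau^{2\sigma}$, with $\re\zeta\ge0$, in the inequality $|\lambda|\|u\|_2\le C\|(\lambda+wB)u\|_2$. Letting $\tau\to\infty$, we get $|\zeta|\|\varphi\|_2\le C\|(\zeta+w)\varphi\|_2$. Hence, for almost all $x$, every eigenvalue $z$ of $w(x)$ satisfies $|\zeta|\le C|\zeta+z|$ whenever $\re\zeta\ge0$. Moreover, $|z|\ge\|w^{-1}\|_\infty^{-1}$. The choice $\zeta=-z$ excludes $\re z\le0$, and the choice $\zeta=-i\im z$ gives $|\im z|\le C\re z$. This proves \eqref{eq:spec}.

(ii) First let $\Xi=I$. Then $b=w^{-1}$ is bounded and uniformly accretive, so $|\arg\langle bu,u\rangle|\le\vartheta_0$ for some $\vartheta_0<\pi/2$. Take $\pi/2<\theta<\pi-\vartheta_0$. Since $B$ is positive and self-adjoint,
$$
|\langle(\lambda b+B)u,u\rangle|\ge C^{-1}|\lambda|\|u\|_2^2,\qquad\lambda\in\Sigma_\theta .
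$$
The same holds for the adjoint $\bar\lambda b^*+B$. Hence $\lambda+wB=w(\lambda b+B)$ is invertible for $\lambda\ne0$, with $\|(\lambda+wB)^{-1}\|\le C/|\lambda|$, and $w$ is parabolic.

In general we may assume by approximation that $\Xi\in BC^\infty$. Put $\Psi=\Xi^{1/2}$. Then $\tilde w=\Psi w\Psi^{-1}=\Psi^{-1}\Xi w\Psi^{-1}$ is uniformly accretive, and
$$
\Psi\,wB\,\Psi^{-1}=\tilde wB+\tilde w[\Psi,B]\Psi^{-1}.
$$
The assertion follows from Lemma~\ref{lem:comm} and Theorem~\ref{thm:abstract}.

(iii) For normal $w$ apply (ii) with $\Xi=I$. For $w\in BUC$ take $\Xi=\int_0^\infty e^{-tw^*}e^{-tw}dt$. In the local frames, $\Xi$ is a continuous function of $w$, and $w$ ranges in a compact set of matrices satisfying \eqref{eq:spec}. So $\Xi\in BUC$ is uniformly positive, and $\Xi w+w^*\Xi=I$.
\end{proof}

The next two lemmas move the problem between $H^s_p$ and $L_p$. Neither uses a commutator with $w$.

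\begin{lem}\label{lem:down}
If $s\ge0$, $w\in\cM^s_p$ and $wB\in\cG(s,p)$, then $wB\in\cG(0,p)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:reduce} and Proposition~\ref{prop:mult}, both $w$ and $b=w^{-1}$ belong to $\cM^t_p$ for $0\le t\le s$, and $W_\lambda^{-1}$ is uniformly bounded on $H^s_p$ in a region \eqref{eq:region}. From $W_\lambda bB^{-1}=B^{-1}bW_\lambda$ we obtain
$$
W_\lambda^{-1}w=BwW_\lambda^{-1}B^{-1}\qquad\text{on }H^s_p .
$$
The left-hand side is uniformly bounded on $H^s_p$, and the right-hand side is uniformly bounded on $H^{s-2\sigma}_p$. By interpolation, $W_\lambda^{-1}=(W_\lambda^{-1}w)b$ extends to a uniformly bounded family on $H^t_p$, where $t=\max\{s-2\sigma,0\}$. By density the extension is the inverse of $W_\lambda$ on $H^t_p$. Thus $wB\in\cG(t,p)$, and finitely many such steps lead to $t=0$.
\end{proof}

\begin{lem}\label{lem:up}
If $s\ge0$, $w,w^{-1}\in\cM^s_p$ and $wB\in\cH(0,p)$, then $wB\in\cH(s,p)$.
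\end{lem}

\begin{proof}
For $0\le t\le s$, the operator $wB:H^{t+2\sigma}_p\to H^t_p$ is an isomorphism. In particular, the part of $wB$ in $H^s_p$ has domain $H^{s+2\sigma}_p$. Choose the integer $l$ with $2(l-1)\sigma\le s<2l\sigma$. Then $(wB)^l:H^{2l\sigma}_p\to L_p$ is an isomorphism. If $F\in\cL(L_p)$ commutes with $(wB)^{-1}$, then $F=(wB)^{-l}F(wB)^l$ on $H^{2l\sigma}_p$, and interpolation gives
$$
\|F\|_{\cL(H^s_p)}\le C\|F\|_{\cL(L_p)} .
$$
Apply this to $F=(\lambda+c+wB)^{-1}$ and to $F=f(c+wB)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $(\M,g)$ have bounded geometry, and let $\sigma>0$, $s\in\R$, $p,q\in(1,\infty)$ and $w\in L_{1,loc}(\M,\End V)$. The following are equivalent.
\begin{itemize}
\item[(a)] $w\sL^\sigma\in\MR_q(H^{s+2\sigma}_p(\M,V),H^s_p(\M,V))$.
\item[(b)] $w\sL^\sigma\in\cG(H^{s+2\sigma}_p(\M,V),H^s_p(\M,V))$.
\item[(c)] $w\sL^\sigma\in\cH(H^{s+2\sigma}_p(\M,V),H^s_p(\M,V))$.
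\item[(d)] $w\in\cM^s_p$ and $w$ is parabolic.
\end{itemize}
Suppose in addition that $w(x)$ is normal almost everywhere (for instance, that $w$ is scalar), or that $w\in BUC$, or that $s\notin[-n/p',n/p]$. Then these conditions are also equivalent to
\begin{itemize}
\item[(e)] $w\in\cM^s_p$ and \eqref{eq:spec} holds for some $c_0>0$.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:abstract} gives (c)$\Rightarrow$(a), and (a)$\Rightarrow$(b) holds by definition.

Assume (b). By Lemmas~\ref{lem:bounded} and~\ref{lem:reduce}, $w\in\cM^s_p$ and $wB\in\cG(s,p)$. If $s\ge0$, Lemma~\ref{lem:down} gives $wB\in\cG(0,p)$. If $s<0$, the same lemma gives $w^*B\in\cG(0,p')$, and again $wB\in\cG(0,p)$ by duality. Proposition~\ref{prop:resolvent} yields $wB\in\cG(0,2)$, which proves (d).

Assume (d), and first let $s\ge0$. Since $w^{-1}\in L_\infty$, Proposition~\ref{prop:mult} gives $w^{-1}\in\cM^s_p$. By Proposition~\ref{prop:calculus} and Lemma~\ref{lem:up}, $wB\in\cH(s,p)$. If $s<0$, we apply this to $w^*$ and find that $w^*B\in\cH(-s,p')$ and that $w$ is an automorphism of $H^s_p$. The adjoint of $w^*B$, as an unbounded operator, is $Bw$ in $H^s_p$ with domain $w^{-1}H^{s+2\sigma}_p$. Hence $wB=w(Bw)w^{-1}\in\cH(s,p)$. In both cases Lemma~\ref{lem:reduce}~(i) gives (c).

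Finally, if $s>n/p$ and $w\in\cM^s_p$, the sections $w\tilde\chi_je_i$ are bounded in $H^s_p$, so $w\in BUC$ by Sobolev embedding. If $s<-n/p'$, the same applies to $w^*$. The equivalence of (d) and (e) therefore follows from Proposition~\ref{prop:criteria}.
\end{proof}

\begin{remark}
Since $BC^r\subset\cM^s_p$ for $|s|<r$, the theorem contains \cite[Theorem~5.6]{RS2}, and shows that no condition at infinity is needed there. For $s=0$ the multipliers are all bounded measurable coefficients. For $s>n/p$ they are the sections that belong to $H^s_p$ locally uniformly \cite{Str}, so the coefficient needs exactly the local regularity of the ground space. The indicator function $\mathbf 1_\Omega$ of a half-space in $\R^n$ is a multiplier exactly when $-1/p'<s<1/p$; see \cite{Str,RuSi}. This is therefore the exact range of maximal regularity for $w=1+\mathbf 1_\Omega$.
\end{remark}

\begin{remark}[Parabolicity is not determined by the range of $w$]
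Let $\M=\R^2$, $\fa=1$, and let $V$ be the complexified tangent bundle. Take a smooth $2\pi$-periodic function $h$ with mean value $2$ that vanishes on $[-\pi,0]$, and put
$$
b(x)=\begin{pmatrix}1&h(x_1^2)\\h(-x_1^2)&1\end{pmatrix},\qquad w=b^{-1}=2I-b .
$$
Then $w$ is smooth and bounded, and its only eigenvalue is $1$. Suppose that $w$ is parabolic, and fix a large $\lambda>\kappa^\sigma$. Then $\lambda b^*+B:H^{2\sigma}_2\to L_2$ is an isomorphism, so by duality
$$
\|u\|_2\le C\|(\lambda b+B)u\|_{-2\sigma,2}.
$$
The same inequality holds for all translates of $b$. As $\tau\to\infty$, the translates $b(x_1+\tau,x_2)$ converge weak-$*$ to $b_\infty=\left(\begin{smallmatrix}1&2\\2&1\end{smallmatrix}\right)$. For test sections $u$, their products with $u$ converge in $H^{-2\sigma}_2$ by Rellich's theorem, so the inequality holds for $b_\infty$. But $b_\infty$ has the eigenvalue $-1$, and the symbol $(\kappa+|\xi|^2)^\sigma-\lambda$ has zeros. This is a contradiction. Hence (a) fails for all $s$, $p$ and $q$. If $x_1^2$ is replaced by $x_1$, we obtain a coefficient in $BC^\infty$ with the same range, for which (a) always holds.
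\end{remark}

\section{Applications}\label{S6}

We apply Theorem~\ref{thm:main} together with the following result.

\begin{theorem}[{\rm Cl\'ement and Li, \cite[Theorem~2.1]{CL}}]\label{thm:CL}
Let $U$ be open in $(X_0,X_1)_{1-1/q,q}$ and let $\cA:U\to\cL(X_1,X_0)$ be locally Lipschitz. Suppose that $v_0\in U$ and $\cA(v_0)\in\MR_q(X_1,X_0)$. Then, for some $T>0$, the problem $\partial_tv+\cA(v)v=0$, $v(0)=v_0$, has a unique solution in $L_q((0,T),X_1)\cap H^1_q((0,T),X_0)$.
\end{theorem}

Let $\M$ be closed and $m>0$. The fractional porous medium equation with density $\varrho$ reads
\begin{equation}\label{eq:fpme}
\left\{\begin{aligned}
\varrho\,\partial_tu+(-\Delta)^\sigma(u^m)&=0&&\text{on}&&\M\times(0,T);\\
u(0)&=u_0&&\text{on}&&\M .
\end{aligned}\right.
\end{equation}
The local existence result in \cite[Theorem~6.2]{RS2} has $\varrho=1$ and $\sigma<1$, and it requires $2\sigma-2\sigma/q>n/p$ for every $s$. Below, the density may be discontinuous, and only the total regularity of $u_0$ has to exceed $n/p$.

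\begin{theorem}
Let $\sigma>0$, $s\ge0$ and $s+2\sigma-2\sigma/q>n/p$. Let $\varrho\in\cM^s_p$ be real with $\operatorname{ess\,inf}\varrho>0$, and let $u_0\in B^{s+2\sigma-2\sigma/q}_{p,q}(\M)$ be strictly positive. Then, for some $T>0$, problem \eqref{eq:fpme} has a unique strictly positive solution
$$
u\in L_q((0,T),H^{s+2\sigma}_p(\M))\cap H^1_q((0,T),H^s_p(\M)).
$$
For $s=0$ the density may be any bounded measurable function with a positive lower bound.
\end{theorem}

\begin{proof}
Put $X_0=H^s_p(\M)$, $X_1=H^{s+2\sigma}_p(\M)$ and $X=(X_0,X_1)_{1-1/q,q}=B^{s+2\sigma-2\sigma/q}_{p,q}(\M)$. For some $\xi>\max\{s,n/p\}$ we have continuous embeddings
$$
X\hookrightarrow H^\xi_p(\M)\hookrightarrow\cM^\xi_p\hookrightarrow\cM^s_p .
$$
The space $X$ is a Banach algebra that is closed under the holomorphic functional calculus \cite[Proposition~2.2]{RS2}. Hence the powers $v\mapsto v^\alpha$, $\alpha\in\R$, are locally Lipschitz from $U=\{v\in X:\re v>0\text{ on }\M\}$ to $X$. By Proposition~\ref{prop:mult}, $\varrho^{-1}\in\cM^s_p$. Therefore
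$$
\cA(v)=m\varrho^{-1}v^{1-1/m}(-\Delta)^\sigma
$$
is locally Lipschitz from $U$ to $\cL(X_1,X_0)$, and $\cA(u_0^m)\in\MR_q(X_1,X_0)$ by Theorem~\ref{thm:main}. Theorem~\ref{thm:CL} gives a solution $v$ with $v(0)=u_0^m$. It is real by uniqueness. It belongs to $C([0,T],X)$, so it is strictly positive if $T$ is small.

Let $u=v^{1/m}$. Then $\partial_tu=m^{-1}v^{1/m-1}\partial_tv\in L_q((0,T),X_0)$, and $u$ solves \eqref{eq:fpme}. Since $v$ takes its values in a compact subset of $(0,\infty)$, the Moser estimate \cite[Chapter~5]{RuSi} gives $\|u(t)\|_{X_1}\le C(1+\|v(t)\|_{X_1})$. Thus $u$ has the asserted regularity. Conversely, the same argument shows that $u^m$ solves the equation for $v$, in the same class, whenever $u$ is a strictly positive solution. This gives uniqueness.
\end{proof}

\end{document}
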